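\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tor}{tor}

\begin{document}

\title[Growth of torsion beyond the rank]{Growth of torsion in the homology of arithmetic groups beyond the rank}
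\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion in the homology of congruence subgroups is expected to be subexponential in the index in every degree, with at most one exception. We prove this up to a subgroup of bounded exponent in two settings: in degrees at most $2n-5$ for $p$-power congruence towers of $\SL_n(\Z)$, and in all but the two central degrees for principal congruence subgroups of cocompact orthogonal lattices acting on $\bH^d\times\bH^d$. Both results come from a general criterion that bounds torsion in terms of the rational Betti numbers of stabilizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the vanishing part of the conjecture of Bergeron and Venkatesh \cite{BV} on torsion in the homology of arithmetic groups. We first recall the setting. Let $\mathbf G$ be a semisimple group over $\Q$, with symmetric space $\widetilde X$ and fundamental rank $\delta$. Let $\Gamma\subset\mathbf G(\Q)$ be arithmetic, and let $L$ be an arithmetic $\Gamma$-module, that is, a $\Gamma$-stable lattice in a rational representation of $\mathbf G$. Consider a decreasing sequence of congruence subgroups $\Gamma_i$ with trivial intersection, and put $\nu_i=[\Gamma:\Gamma_i]$. The prediction is that
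\begin{equation}\label{eq:BV}
\log|H_q(\Gamma_i;L)_{\tor}|=o(\nu_i),
\end{equation}
unless $\delta=1$ and $q=(\dim\widetilde X-1)/2$, in which case the torsion should grow exponentially. This is \cite[Conjecture 1.3]{BV} for cocompact $\Gamma$. M\"uller and Rochon \cite{MR} formulate it for odd-dimensional hyperbolic manifolds of finite volume.

For suitable $L$, exponential lower bounds are proved in \cite{BV} and \cite{MR} by means of analytic torsion. That invariant only sees an alternating sum over all degrees. It does not say in which degree the torsion lies, and it gives no upper bound when terms cancel. For lattices of higher rank, \eqref{eq:BV} has been obtained with $L=\Z$ in degrees below the rank. Ab\'ert, Gelander and Nikolov \cite{AGN} treated degree one for right-angled lattices, and Slutsky \cite{Sl} treated degree one in general. Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} treated higher degrees for non-uniform lattices, in particular $q\le n-2$ for $\SL_n(\Z)$. All these proofs construct cell structures with $o(\nu_i)$ cells in the relevant dimensions.

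We give a method that needs no such cell structure and reaches well beyond the rank. It proves \eqref{eq:BV} in the following weakened form.

\begin{definition}
A sequence of finite abelian groups $T_i$ is \textbf{subexponential up to bounded exponent} if for every $\eps>0$ there is an integer $E\ge1$ such that
\[
\limsup_{i\to\infty}\frac{\log|E\cdot T_i|}{\nu_i}\le\eps .
\]
\end{definition}

Multiplication by $E$ is bijective on the part of $T_i$ prime to $E$, and its cokernel is $T_i/ET_i$. The definition therefore has two consequences:
\begin{gather}
\lim_{P\to\infty}\ \limsup_{i\to\infty}\ \frac1{\nu_i}\sum_{p>P}\log|T_i\otimes\Z_p|=0,\label{eq:large}\\
\log|T_i|=o(\nu_i)\iff \dim_{\mathbb F_p}T_i/pT_i=o(\nu_i)\ \text{ for each fixed prime }p.\label{eq:equiv}
\end{gather}
So neither large primes nor high powers of a fixed prime can cause exponential growth.

Our main result is not restricted to arithmetic groups. Let $\Gamma$ be a group acting freely and cocompactly on a contractible simplicial complex $Y$. Let $\Gamma_i$ be normal subgroups of finite index $\nu_i\to\infty$, and let $L$ be a $\Z\Gamma$-module that is free of finite rank over $\Z$. We write $b_j(\,\cdot\,;L)$ for the rank of $H_j(\,\cdot\,;L)$. Let $\cV$ be a $\Gamma$-set, and denote by $\Gamma_S$ the pointwise stabilizer of a finite set $S\subset\cV$. We say that $S$ \emph{separates} if the order of
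\[
\bigcap_{w\in S}\Gamma_w\Gamma_i/\Gamma_i\subset\Gamma/\Gamma_i
\]
is bounded independently of $i$. The empty set does not separate.

\begin{theorem}\label{thm:main}
Let $q\ge0$. Suppose that each simplex $\tau$ of $Y$ is assigned a finite simplicial complex $\Delta(\tau)$ with vertices in $\cV$, such that $\Delta(\gamma\tau)=\gamma\Delta(\tau)$ for $\gamma\in\Gamma$ and $\Delta(\tau)\subset\Delta(\tau')$ for every face $\tau'$ of $\tau$. Assume the following.
\begin{itemize}
\item[(A)] If $S$ does not separate, then the complex $\Delta(\tau)\setminus S$ obtained by deleting the vertices in $S$ is non-empty, and its reduced integral homology vanishes in degrees at most $q$.
\item[(B)] If $J$ is a simplex of some $\Delta(\tau)$ with $1\le|J|\le q+1$ vertices, then $\Gamma_J$ is of type $FP_\infty$ and
\[
\frac{b_j(\Gamma_J\cap\Gamma_i;L)}{[\Gamma_J:\Gamma_J\cap\Gamma_i]}=O\Big(\frac1{\log\nu_i}\Big)
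\qquad\text{for }0\le j\le q+1-|J|.
\]
\end{itemize}
Then $H_q(\Gamma_i;L)_{\tor}$ is subexponential up to bounded exponent.
\end{theorem}

\begin{remark}
The closest earlier result is the criterion of \cite{ABFG}, which also starts from an action on a highly connected complex. There the stabilizers must have the cheap rebuilding property, which forces their own torsion to be subexponential. Condition (B) concerns only their rational homology. The stabilizers in the next corollary include congruence subgroups of Bianchi groups, whose torsion does grow exponentially for suitable coefficients \cite{MR}.
\end{remark}

For $\SL_n$, the theorem covers about twice the range of degrees of \cite{ABFG}.

\begin{corollary}\label{cor:SL}
Let $F$ be $\Q$ or an imaginary quadratic field, with ring of integers $\cO$. Let $\Gamma\subset\SL_n(\cO)$ be torsion-free of finite index, $L$ an arithmetic $\Gamma$-module, $p$ a prime, and $\Gamma_i=\{\gamma\in\Gamma:\gamma\equiv1\bmod p^i\}$. Then $H_q(\Gamma_i;L)_{\tor}$ is subexponential up to bounded exponent for
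\[
q\le 2n-5\quad\text{if }F=\Q,\qquad\qquad q\le 2n-4\quad\text{if }F\ne\Q.
\]
\end{corollary}

Next, let $F$ be totally real. Let $V$ be an anisotropic quadratic space over $F$ of dimension $d+1\ge4$, of signature $(d,1)$ at $r\ge2$ real places and definite at the others. A torsion-free arithmetic subgroup $\Gamma\subset\Spin(V)$ acts cocompactly on $(\bH^d)^r$. Fix a $\Gamma$-stable $\cO_F$-lattice $V_\Z\subset V$, and let $\Gamma(N)$ be the kernel of the action on $V_\Z/NV_\Z$.

\begin{corollary}\label{cor:prod}
Let $L$ be an arithmetic $\Gamma$-module, and let $\Gamma_i=\Gamma(N_i)$ for any integers $N_i\to\infty$. Then $H_q(\Gamma_i;L)_{\tor}$ is subexponential up to bounded exponent for $q\le d-2$ and for $q\ge(r-1)d+1$. When $r=2$, this covers every degree except $d-1$ and $d$.
\end{corollary}

\begin{remark}
Both corollaries allow $L=\Z$. Recall that tempered representations contribute to cohomology from degree $q_0=(\dim\widetilde X-\delta)/2$ onwards. The corollaries cover all degrees below $q_0$ for $\SL_4(\Z)$, for $\SL_5(\Z)$, for $\SL_3$ over imaginary quadratic integers, and for $\bH^d\times\bH^d$ with $d$ odd. The last three cases have $\delta=2$. In the last one the real rank is $2$, however large $d$ is. For $\SL_3(\Z)$ and $\SL_4(\Z)$, the first degree not covered is the one in which exponential growth is predicted.
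\end{remark}

\begin{remark}
These results fall short of \eqref{eq:BV} itself. In the stated degrees they prove \eqref{eq:large}, and by \eqref{eq:equiv} they reduce the conjecture to the sublinear growth of homology modulo each fixed prime. We do not prove that statement.
\end{remark}

The idea of the proof is that a torsion class of $\Gamma_i$ is constrained by several stabilizers at once, so that its order behaves like a common divisor of unrelated integers. For $\Gamma=\Z^k$, the corresponding fact is that pseudo-null modules do not contribute to torsion growth, as in the work of L\^e \cite{Le}. In our setting, condition (B) shows that a cocycle carries a bounded amount of information per cell along the orbits of each stabilizer. We then record its values on a small random fraction of the orbits. Given this record, a function that carries bounded information along two families of orbits also does so along their intersections (Proposition~\ref{prop:pin}). Condition (A) lets us repeat this until the intersections have bounded size. At that point the cocycle is determined by the record, up to bounded denominators and a sparse set of cells.

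Recording random coordinates is the pinning method from the theory of random constraint systems; see \cite{CEGHR} for a version for matrices over a field. We measure information by covolumes of lattices of relations, whose submodularity is due to Stuhler and Grayson \cite{St,Gr}. For $\SL_n$ we use vectors and covectors together, as is done in homological stability \cite{Ch}.

In \S\ref{sec:pre} we collect facts on lattices and define tameness. The pinning argument is in \S\ref{sec:est}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. The two corollaries are deduced in \S\ref{sec:SL} and \S\ref{sec:prod}.

\section{Preliminaries}\label{sec:pre}

In this section and the next, a \emph{lattice} is a discrete subgroup $\Lambda$ of a Euclidean space, not necessarily of full rank. Its covolume $\vol\Lambda$ and its dual $\Lambda^*$ are taken in its real span, and $\vol\{0\}=1$. The norm of a homomorphism of lattices is the operator norm of its real-linear extension. For a finite set $A$, we give $\Z^A$ the standard inner product. If $\Lambda\subset\Z^A$, then $(\vol\Lambda)^2$ is a positive integer, and the index of $\Lambda$ in its saturation is at most $\vol\Lambda$.

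We use the following form of the transference theorem \cite[Theorem 2.1]{Ba}: if $\Lambda$ has rank $k$ and every non-zero vector of $\Lambda^*$ has length at least $\rho$, then $\Lambda$ contains $k$ linearly independent vectors of length at most $k/\rho$.

Given $\nu\ge2$, define the \emph{cost} of $\Lambda\subset\Z^A$ by
\[
c(\Lambda)=c_A(\Lambda)=(|A|-\rk\Lambda)\log\nu+\log\vol\Lambda .
\]
Both terms are non-negative. The cost is additive for direct sums over disjoint sets of coordinates.

\begin{lemma}\label{lem:pull}
Let $\Lambda\subset\Z^A$ and $\Lambda'\subset\Z^{A'}$, and let $M:\Lambda\to\Z^{A'}$ be a homomorphism of norm at most $\nu^a$, with $a\ge0$. Then
\[
c(M^{-1}\Lambda')+c(M\Lambda+\Lambda')\le c(\Lambda)+(1+a)\,c(\Lambda').
\]
\end{lemma}

\begin{proof}
The map $M$ induces an isomorphism $\Lambda/M^{-1}\Lambda'\to(M\Lambda+\Lambda')/\Lambda'$, of norm at most $\nu^a$ for the quotient metrics. If $k$ is the rank of these groups, then
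\[
\frac{\vol(M\Lambda+\Lambda')}{\vol\Lambda'}\le\nu^{ak}\,\frac{\vol\Lambda}{\vol(M^{-1}\Lambda')},
\]
because each ratio is the covolume of the free part of the quotient divided by the order of its torsion. The coranks on the two sides of the asserted inequality have the same sum, and $k\log\nu\le c(\Lambda')$.
\end{proof}

Taking $M$ to be an inclusion gives, for $\Lambda,\Lambda'\subset\Z^A$ and $B\subset A$,
\begin{equation}\label{eq:sub}
c(\Lambda\cap\Lambda')+c(\Lambda+\Lambda')\le c(\Lambda)+c(\Lambda'),\qquad c_B(\Lambda\cap\Z^B)\le c_A(\Lambda).
\end{equation}

Now let $\nu=\nu_i\to\infty$. All sets, partitions, lattices and homomorphisms may depend on $i$. We suppress this index, and statements are meant for large $i$. Let $D$ be the direct sum of countably many copies of $\Q/\Z$. It contains every finite abelian group. It is divisible, so homomorphisms into $D$ extend from subgroups.

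A \emph{parameter} is a sequence of homomorphisms $t:\Z^U\to D$ with $U$ finite. Its \emph{size} is
\[
|t|=\limsup_{i\to\infty}\frac1\nu\min\{c_U(\Lambda):\Lambda\subset\ker t\}.
\]
We \emph{extend} $t$ by adding coordinates to $U$. The empty parameter has size zero.

Let $A$ be a set with $|A|=O(\nu)$, and let $P$ be a partition of $A$. A lattice $\Lambda\subset\Z^A$ \emph{splits along $P$} if $\Lambda=\bigoplus_{b\in P}(\Lambda\cap\Z^b)$. We write $P\vee P'$ for the common refinement of two partitions.

\begin{definition}
Let $t$ be a parameter and $a\ge0$. A sequence of homomorphisms $x:\Z^A\to D$ is \textbf{$P$-tame over $(t,a)$} if there are a lattice $\Lambda\subset\Z^A$ that splits along $P$ and a homomorphism $M:\Lambda\to\Z^U$ such that
\[
c(\Lambda)=O(\nu),\qquad\|M\|=O(\nu^a),\qquad x|_\Lambda=t\circ M .
\]
We call $(\Lambda,M)$ a witness.
\end{definition}

By \eqref{eq:sub}, the $P$-tame sequences over $(t,a)$ form a group. This group can only grow when $P$ is made coarser, $t$ is extended or $a$ is increased.

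\begin{lemma}\label{lem:bounded}
If the blocks of $P$ have size at most a constant $\kappa$, then a $P$-tame sequence is tame for the partition into points.
\end{lemma}

\begin{proof}
If $\Lambda\cap\Z^b$ has finite index $m$ in $\Z^b$, replace it by $m\Z^b$. Otherwise replace it by $0$. The cost is multiplied by at most $\kappa$.
\end{proof}

\section{Estimates for lattices of relations}\label{sec:est}

Let $|A|\le\nu^2$ and fix a lattice $N\subset\Z^A$. For $B\subset A$, put
\begin{equation}\label{eq:h}
h(B)=\min\{c_B(\Lambda):\Lambda\subset N\cap\Z^B\}.
\end{equation}
By \eqref{eq:sub}, the function $h$ is non-decreasing and submodular, and $h(\emptyset)=0$. Adding the blocks of a partition one at a time, we see that
\begin{equation}\label{eq:chain}
\sum_{\sigma\in P}\big(h(B)-h(B\setminus\sigma)\big)\le h(B)
\end{equation}
for every partition $P$ of $A$. The next lemma turns a bound on an increment of $h$ into relations with coefficients of polynomial size.

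\begin{lemma}\label{lem:lin}
Let $B,B'\subset A$ be disjoint, and put $\eta=h(B\cup B')-h(B')$. There are a lattice $\Lambda\subset\Z^B$ and a homomorphism $M:\Lambda\to\Z^{B'}$ such that
\[
c_B(\Lambda)\le9\eta,\qquad\|M\|\le\nu^{13},\qquad\lambda-M\lambda\in N\quad\text{for all }\lambda\in\Lambda .
\]
\end{lemma}

\begin{proof}
Let $N_1$ attain the minimum defining $h(B\cup B')$, and put $N'=N_1\cap\Z^{B'}$. Choose a sublattice $N_0\subset N'$ that minimizes $\log\vol N_0-2\rk N_0\log\nu$. It is saturated in $N'$, and hence in $N_1$. By minimality, a primitive vector $f\in N_0^*$ has length $\vol(\ker f)/\vol N_0\ge\nu^{-2}$. By transference, the span of $N_0$ has a basis of vectors of $N_0$ of length at most $\nu^4$.

Identify $\overline N=N_1/N_0$ with the projection of $N_1$ to the orthogonal complement of $N_0$. The coordinate projection $\pi:\overline N\to\Z^B$ has norm at most $1$ and kernel $N'/N_0$. By minimality, a sublattice of rank $k$ of this kernel has covolume at least $\nu^{2k}$. So every non-zero vector of $\overline N$, whether in the kernel or not, has length at least $1$. By transference, the span of $\overline N$ has a basis of vectors of $\overline N^*$ of length at most $\nu^2$. In particular, each of its points lies within $\nu^4$ of $\overline N^*$.

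A homomorphic section $s:\overline N\to N_1$ has the form $s(v)=v+g(v)$ with $g\in\Hom(\overline N,N_0\otimes\R)$. We may change $g$ by any element of $\overline N^*\otimes N_0$. The tensor products of the two bases above are at most $\nu^4$ in number, and have norm at most $\nu^6$. Reducing $g$ modulo these elements, we obtain a section with $\|s\|\le\nu^{11}$.

It remains to find a large sublattice of $\overline N$ on which $\pi$ has a bounded inverse. Since $h(B')\le c_{B'}(N_0)$,
\begin{equation}\label{eq:eta}
\eta\ge(|B|-\rk\overline N)\log\nu+\log\vol\overline N .
\end{equation}
Let $k_0$ be the rank of $\ker\pi$, and let $s_j\le1$ be the non-zero singular values of $\pi$. The right side of \eqref{eq:eta} equals
\[
c_B(\pi\overline N)+\log\vol(\ker\pi)-k_0\log\nu+\sum_j\log\frac1{s_j}\ \ge\ k_0\log\nu+\sum_j\log\frac1{s_j}.
\]
Let $e_1,\dots,e_k$ be orthonormal singular vectors for all singular values less than $1/\nu$, including zero. Then $k\log\nu\le\eta$. Choose $f_j\in\overline N^*$ within $\nu^4$ of $\nu^6e_j$, and let $\overline N_1\subset\overline N$ be the common kernel of the $f_j$. For $v$ in the span of $\overline N_1$ we have $|\langle v,e_j\rangle|\le\nu^{-2}|v|$. As $k\le\nu^2$, the component of $v$ along the $e_j$ has length at most $|v|/2$, and so $|\pi v|\ge|v|/(2\nu)$. Moreover,
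\[
\rk\overline N_1\ge\rk\overline N-k,\qquad\vol\overline N_1\le\vol\overline N\cdot\prod_j|f_j|\le\nu^{7k}\vol\overline N .
\]
Put $\Lambda=\pi\overline N_1$. By \eqref{eq:eta}, $c_B(\Lambda)\le\eta+8k\log\nu\le9\eta$. For $\lambda=\pi v$ with $v\in\overline N_1$, define $M\lambda\in\Z^{B'}$ by $s(v)=\lambda-M\lambda$. Then $\|M\|\le2\nu^{12}\le\nu^{13}$.
\end{proof}

The following proposition is the central step of the paper.

\begin{proposition}\label{prop:pin}
Let $|A|=O(\nu)$, and let $P_0,\dots,P_k$ be partitions of $A$, with $k\ge1$ fixed. Suppose that $x=z_1+\dots+z_k$, where $x$ is $P_0$-tame and $z_j$ is $P_j$-tame over $(t,a)$. For every $\eps>0$ there are an extension $t'$ of $t$ with
\[
|t'|\le\big(1+k(a+2)\big)|t|+\eps
\]
and a decomposition $x=x_1+\dots+x_k$ in which $x_j$ is $(P_0\vee P_j)$-tame over $(t',a+14k)$.
\end{proposition}

\begin{proof}
Let $(N,M_0)$ be a witness for $x$, and $(\Lambda_j,M_j)$ a witness for $z_j$. Define $h$ from $N$ by \eqref{eq:h}.

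\emph{Step 1: random selection.} Fix $\theta\in(0,1)$, independent of $i$. For each $j=1,\dots,k$, select each block of $P_j$ with probability $\theta$, all choices being independent. Let $B_j$ be the union of the selected blocks of $P_j$. For $I\subset\{1,\dots,k\}$, put
\[
A_I=\bigcap_{j\in\{1,\dots,k\}\setminus I}B_j,\qquad P_I=P_0\vee\bigvee_{j\in I}P_j .
\]
Thus $A_{\{1,\dots,k\}}=A$. Let $I\ne\emptyset$ and $\sigma\in P_I$. For $j\in I\cup\{0\}$, let $\sigma_j$ be the block of $P_j$ containing $\sigma$. Put
\[
B_\sigma=\sigma_0\cap A_I\cap\bigcap_{j\in I}(B_j\cup\sigma_j),\qquad\eta_\sigma=h(B_\sigma)-h(B_\sigma\setminus\sigma).
\]
The event that all $\sigma_j$ with $j\in I$ are selected has probability $\theta^{|I|}$. It is independent of $\eta_\sigma$, and on this event $B_\sigma=\sigma_0\cap A_\emptyset$. Applying \eqref{eq:chain} to each set $\sigma_0\cap A_\emptyset$ gives
\[
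\theta^{|I|}\,\mathbb E\sum_{\sigma\in P_I}\eta_\sigma\le\sum_{\sigma_0\in P_0}h(\sigma_0)\le c(N)=O(\nu).
\]
Since $\Lambda_j$ splits along $P_j$, we also have $\mathbb E\,c_{B_j}(\Lambda_j\cap\Z^{B_j})=\theta\,c(\Lambda_j)$. By Markov's inequality, we can fix a selection for each $i$ such that
\begin{equation}\label{eq:markov}
\sum_{I\ne\emptyset}\sum_{\sigma\in P_I}\eta_\sigma=O(\nu),\qquad
\sum_{j}c_{B_j}(\Lambda_j\cap\Z^{B_j})\le3\theta\sum_jc(\Lambda_j).
\end{equation}

\emph{Step 2: the new parameter.} Let $t'$ consist of $t$ and the restrictions of the $z_j$ to $\Z^{B_j}$. Suppose that $t$ vanishes on a lattice $\Lambda_t$. Then $z_j$ vanishes on $\Z^{B_j}\cap M_j^{-1}\Lambda_t$. By Lemma~\ref{lem:pull}, this lattice has cost at most $c_{B_j}(\Lambda_j\cap\Z^{B_j})+(a+2)c(\Lambda_t)$. So \eqref{eq:markov} gives the required bound on $|t'|$ if $\theta$ is small enough. Since $x=\sum z_j$, the restriction of $x$ to $\Z^{A_\emptyset}$ is $t'$ composed with a homomorphism of bounded norm.

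\emph{Step 3: relations.} For $I\neq\emptyset$ and $\sigma\in P_I$, apply Lemma~\ref{lem:lin} with $B=B_\sigma\cap\sigma=A_I\cap\sigma$ and $B'=B_\sigma\setminus\sigma$. For a point $v\in B'$, the set $I'=\{j\in I:v\in\sigma_j\}$ is a proper subset of $I$, and $v\in A_{I'}$. Sort the coordinates in $B'$ according to $I'$, and sum over $\sigma$. We obtain a lattice $\Lambda_I\subset\Z^{A_I}$ that splits along $P_I$, and homomorphisms
\[
M_{I,I'}:\Lambda_I\to\Z^{A_{I'}}\qquad(I'\subsetneq I)
\]
of norm at most $\nu^{14}$. By \eqref{eq:markov}, $c(\Lambda_I)=O(\nu)$. The map $M_{I,I'}$ sends vectors supported in a block of $P_{I'}$ to vectors supported in the same block. Finally, $\lambda-\sum_{I'}M_{I,I'}\lambda\in N$ for $\lambda\in\Lambda_I$. Using $x|_N=t\circ M_0$, and Step 2 for the term $I'=\emptyset$, we get
\begin{equation}\label{eq:rel}
x|_{\Lambda_I}=\sum_{\emptyset\ne I'\subsetneq I}x\circ M_{I,I'}+t'\circ R_I,\qquad\|R_I\|=O(\nu^{a+14}).
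\end{equation}

\emph{Step 4: the decomposition.} We show by induction on $|I|\ge1$ that the restriction of $x$ to $\Z^{A_I}$ is a sum $\sum_{j\in I}x_j^I$, where $x_j^I$ is $(P_0\vee P_j)$-tame over $(t',a+14|I|)$. For $j\in I$, put
\[
\varphi_j=\sum_{j\in I'\subsetneq I}x_j^{I'}\circ M_{I,I'}:\Lambda_I\to D .
\]
Fix $j_0\in I$. For $j\ne j_0$, let $x_j^I$ be any extension of $\varphi_j$ to $\Z^{A_I}$. Define $x_{j_0}^I$ so that the $x_j^I$ add up to $x$. By \eqref{eq:rel}, it equals $\varphi_{j_0}+t'\circ R_I$ on $\Lambda_I$. Let $\Lambda_j^{I'}$ be the lattice in a witness for $x_j^{I'}$, and consider
\[
\Lambda_I\cap\bigcap_{j\in I'\subsetneq I}M_{I,I'}^{-1}\Lambda_j^{I'} .
\]
This lattice splits along $P_0\vee P_j$, and its cost is $O(\nu)$ by Lemma~\ref{lem:pull}. On it, $x_j^I$ is $t'$ composed with a homomorphism of norm $O(\nu^{a+14|I|})$. This completes the induction, and $I=\{1,\dots,k\}$ gives the proposition.
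\end{proof}

\begin{remark}\label{rem:uniform}
Neither the new exponent $a+14k$ nor the factor in front of $|t|$ depends on $\eps$. Suppose that we start from the empty parameter and apply the proposition repeatedly, with the number of applications and the values of $k$ bounded in advance. Then the final exponent is bounded in advance, and the final parameter can be made arbitrarily small. Only the implied constants in the witnesses depend on how small it is.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Put $Q=\Gamma/\Gamma_i$ and $\ell=\rk L$. A basis of $L$ identifies $\Z[Q]\otimes L$ with $\Z^A$, where $A=Q\times\{1,\dots,\ell\}$. Each $\gamma\in\Gamma$ acts diagonally on this lattice, with norm independent of $i$. Consider the $\Gamma$-module
\[
W=\prod_i\Hom(\Z^{A},D).
\]
By Shapiro's lemma and the divisibility of $D$,
\[
H^q(\Gamma;W)=\prod_i\Hom\big(H_q(\Gamma_i;L),D\big).
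\]
Fix a class $\alpha\in H^q(\Gamma;W)$ that is injective on $T_i=H_q(\Gamma_i;L)_{\tor}$ for every $i$.

For a finite set $S\subset\cV$, let $Q_S$ be the intersection of the images in $Q$ of the groups $\Gamma_w$, $w\in S$. Let $P_S$ be the partition of $A$ into the sets $Q_Sg\times\{1,\dots,\ell\}$, $g\in Q$. Then $P_S\vee P_{S'}=P_{S\cup S'}$. Given $(t,a)$, let $W_S\subset W$ be the group of $P_S$-tame sequences, and let $W_\circ$ be the group of sequences that are tame for the partition into points. We have
\[
W_\circ\subset W_{S'}\subset W_S\quad\text{for }S\subset S',\qquad\gamma W_S=W_{\gamma S}.
\]
The second relation holds because $\gamma$ changes costs by $O(\nu)$. By Lemma~\ref{lem:bounded}, $W_S=W_\circ$ if $S$ separates. The same lemma, applied to the blocks $\{g\}\times\{1,\dots,\ell\}$, shows that $W_\circ$ is a $\Gamma$-submodule. Finally, put
\[
W^J=\sum_{w\in J}W_{\{w\}}.
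\]

\begin{lemma}\label{lem:stab}
Let $t$ be empty, and let $J$ be as in (B). Then $H^j(\Gamma_J;W/W^J)=0$ for $0\le j\le q+1-|J|$.
\end{lemma}

\begin{proof}
Tensor a fixed resolution of $\Z$ by finitely generated free $\Z\Gamma_J$-modules with $\Z^A$. This gives a chain complex $C_*$ with $C_j=(\Z^A)^{r_j}$. Extend the partitions $P_{\{w\}}$ to the basis of $C_j$ by uniting the $r_j$ copies of each block. By \eqref{eq:sub}, a homomorphism $C_j\to D$ is tame if and only if its $r_j$ components are. The boundary $\partial$ has bounded norm, and it preserves the blocks of $P_{\{w\}}$ for $w\in J$. By (B), $H_j(C_*)$ has rank $O(\nu/\log\nu)$.

Let $y:C_j\to D$ satisfy $y\circ\partial=\sum_{w\in J}z_w$, where $z_w$ vanishes on a lattice $\Lambda_w$ of cost $O(\nu)$ that splits along $P_{\{w\}}$. Choose sets of basis vectors as follows:
\begin{itemize}
\item $B$ in $C_{j+1}$, whose boundaries form a basis of $\partial C_{j+1}\otimes\Q$;
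\item $B'$ in $C_j$, which completes these boundaries to a basis of $C_j\otimes\Q$;
\item $B''$ in $C_j$, whose boundaries form a basis of $\partial C_j\otimes\Q$.
\end{itemize}
Since $D$ is divisible, there is $y_w:C_j\to D$ with $y_w\circ\partial=z_w$ on $\Z^B$ and $y_w=0$ on $\Z^{B'}$. It vanishes on $\partial(\Lambda_w\cap\Z^B)\oplus\Z^{B'}$. This lattice splits along $P_{\{w\}}$, and its cost is at most $c_B(\Lambda_w\cap\Z^B)+O(\nu)=O(\nu)$. So $y_w$ is $P_{\{w\}}$-tame.

Next, choose $u:C_{j-1}\to D$ such that $u\circ\partial=y-\sum y_w$ on $\Z^{B''}$. Then $y-\sum y_w-u\circ\partial$ vanishes on $\partial\Z^B\oplus\Z^{B''}$. This lattice has corank $O(\nu/\log\nu)$, and it has a basis of vectors of bounded length. Its cost is therefore $O(\nu)$. It splits along every $P_{\{w\}}$ with $w\in J$. Hence $y-u\circ\partial$ has components in $W^J$.
\end{proof}

On $\Delta(\tau)$ we use ordered cochains. A $k$-cochain is thus a function of tuples $(w_0,\dots,w_k)$, with repetitions allowed, whose underlying set is a simplex. Denote the coboundary by $d''$. Call a $W$-valued cochain \emph{adapted} if its value on each tuple lies in $W^J$, where $J$ is the underlying set.

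\begin{lemma}\label{lem:row}
Let $y$ be an adapted $k$-cochain on $\Delta(\tau)$, with $k\le q$, such that $d''y$ has values in $W_\circ$. After a number of applications of Proposition~\ref{prop:pin} that is bounded in terms of $\Delta(\tau)$ and $q$, we have $y\equiv d''y'$ modulo $W_\circ$ for an adapted cochain $y'$. For $k=0$, this means $y\equiv0$.
\end{lemma}

\begin{proof}
We show by induction on $m\ge1$ that we can arrange
\begin{equation}\label{eq:ind}
y\equiv d''y'+\sum_{|S|=m}y_S\pmod{W_\circ}.
\end{equation}
Here $y'$ is adapted, $S$ runs over sets of vertices of $\Delta(\tau)$, and $y_S$ has values in $W_S$ and vanishes on tuples disjoint from $S$. For $m=1$ this is the definition of an adapted cochain.

Assume \eqref{eq:ind}. We may discard the terms for which $S$ separates. Let $S$ be one of the others. By (A), some vertex lies outside $S$, and the pair $(\Delta(\tau),\Delta(\tau)\setminus S)$ has no integral homology in degrees at most $q$. So there is a homotopy $\mathsf h_S$ on its relative cochains, with integer coefficients independent of $i$, such that
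\[
y_S=d''\mathsf h_Sy_S+\mathsf h_Sd''y_S .
\]
The cochain $\mathsf h_Sy_S$ is adapted, and we add it to $y'$.

By \eqref{eq:ind}, $d''y_S\equiv-\sum_{S'\ne S}d''y_{S'}$. Each $S'\ne S$ contains a vertex outside $S$. Hence every value of $d''y_S$ lies in
\[
W_S\cap\sum_{w\notin S}W_{\{w\}},
\]
where $w$ runs over vertices of $\Delta(\tau)$. Apply Proposition~\ref{prop:pin} to each non-zero value. This gives $d''y_S=\sum_{w\notin S}u_{S,w}$, where $u_{S,w}$ has values in $W_{S\cup\{w\}}$ and vanishes on tuples disjoint from $S$. The cochains $\mathsf h_Su_{S,w}$ have the same two properties. Collecting them according to $S\cup\{w\}$ gives \eqref{eq:ind} for $m+1$. When $m$ is the number of vertices, the only set $S$ separates by (A), and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:rep}
There is a number $a$ such that, for every $\eps>0$, the class $\alpha$ is represented by an equivariant cocycle on $Y$ with values in $W_\circ$ over some $(t,a)$ with $|t|\le\eps$.
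\end{proposition}

\begin{proof}
Let $K^{j,k}$ be the group of $\Gamma$-equivariant functions that assign to each oriented $j$-simplex $\tau$ of $Y$ a $W$-valued $k$-cochain on $\Delta(\tau)$, changing sign with the orientation. This is a double complex. Its differentials are $d''$ and the coboundary $d'$ of $Y$, which is defined because $\Delta(\tau)\subset\Delta(\tau')$ for faces $\tau'$ of $\tau$. Let $K_\circ\subset K_1\subset K$ be the subcomplexes of $W_\circ$-valued cochains and of adapted cochains. Regarding elements of $W$ as constant $0$-cochains gives a chain map $\iota$ from the equivariant $W$-valued cochains on $Y$ to the total complex of $K$.

First let $t$ be empty. The map to $K/K_1$ induced by $\iota$ factors through a double complex $\widehat K$, defined as follows. An element of $\widehat K^{j,k}$ is an equivariant function of an arbitrary oriented $j$-simplex of $Y$ and an arbitrary ordered $k$-simplex of $\bigcup_\tau\Delta(\tau)$. Its value lies in $W/W^J$, where $J$ is the underlying set of the ordered simplex. For fixed $k$, the $d'$-cohomology of $\widehat K^{*,k}$ is a product of groups $H^j(\Gamma_J;W/W^J)$ with $|J|\le k+1$. By Lemma~\ref{lem:stab} it vanishes for $j+k=q$, so $H^q(\widehat K)=0$. Therefore $\iota\alpha$ is represented by a total cocycle
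\[
(y^{0,q},y^{1,q-1},\dots,y^{q,0})\in K_1 .
\]

We now remove its components modulo $K_\circ$, one at a time. Suppose that $y^{j',q-j'}\in K_\circ$ for all $j'<j$. Then $d''y^{j,q-j}\in K_\circ$. Apply Lemma~\ref{lem:row} on representatives of the finitely many orbits of $j$-simplices, and extend the resulting cochains equivariantly. Subtracting the total coboundary of this element of $K_1$, we get $y^{j,q-j}\in K_\circ$. After $q+1$ steps, $\iota\alpha$ vanishes in $H^q(K/K_\circ)$.

By (A) with $S=\emptyset$, the map $H^q(\Gamma;W/W_\circ)\to H^q(K/K_\circ)$ is injective. So $\alpha$ comes from $H^q(\Gamma;W_\circ)$. The number of applications of Proposition~\ref{prop:pin}, and the number of partitions in each, are bounded in terms of $q$, $Y$ and the $\Delta(\tau)$. The claims on $a$ and $|t|$ now follow from Remark~\ref{rem:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
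The complex $C_*=C_*(Y)\otimes_\Gamma\Z^A$ computes $H_*(\Gamma_i;L)$. The boundaries of the basis vectors of $C_{q+1}$ have length at most a constant $\beta\ge1$. Given $\eps>0$, let $x:C_q\to D$ be the cocycle of Proposition~\ref{prop:rep}. It has a witness $(\bigoplus_vm_v\Z,M)$, where $v$ runs over the basis of $C_q$ and $m_v\ge0$. Say that the cost of this lattice is at most $\kappa\nu$.

Let $B$ be the set of $v$ with $1\le m_v\le e^{\kappa/\eps}$. For large $i$, it omits at most $\eps\nu$ basis vectors. Put $E=\lfloor e^{\kappa/\eps}\rfloor!$. On $\Z^B$, the homomorphism $Ex$ is $t$ composed with a map of norm at most $\nu^{a+1}$. For large $i$, the parameter $t$ vanishes on a lattice of cost at most $2\eps\nu$. By Lemma~\ref{lem:pull}, $Ex$ vanishes on a lattice $\Lambda\subset\Z^B$ with $c_B(\Lambda)\le2(a+2)\eps\nu$. Hence
\[
\log\vol\Lambda\le2(a+2)\eps\nu,\qquad\rk C_q-\rk\Lambda\le2\eps\nu .
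\]
Adjoin to $\Lambda$ at most $2\eps\nu$ boundaries of basis vectors, each raising the rank, to obtain a subgroup $\Lambda'$ of finite index in $\Lambda+\partial C_{q+1}$. Then $Ex$ vanishes on $\Lambda'$. Every cycle representing a torsion class lies in the saturation of $\Lambda'$. Since $\alpha$ is injective on $T_i$,
\[
|E\cdot T_i|=|E\alpha(T_i)|\le\vol\Lambda'\le\beta^{2\eps\nu}\vol\Lambda .
\]
So $\log|E\cdot T_i|\le2(a+2+\log\beta)\eps\nu$ for large $i$. As $a$ and $\beta$ do not depend on $\eps$, the theorem follows.
\end{proof}

\section{Applications to special linear groups}\label{sec:SL}

In both applications, $\Gamma$ acts $F$-linearly on a vector space $V$ and preserves an $\cO_F$-lattice $V_\Z$, and $\Gamma_i$ is the kernel of the action on $V_\Z/N_iV_\Z$.

\begin{lemma}\label{lem:sep}
A finite set $S\subset V_\Z$ that spans $V$ over $F$ separates.
\end{lemma}

\begin{proof}
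Choose $m\ge1$ such that $mV_\Z$ lies in the $\cO_F$-span of $S$. An element $g\in Q_S$ fixes $S$ modulo $N_i$, so $m(g-1)\equiv0\bmod N_i$. In a $\Z$-basis of $V_\Z$, this leaves at most $m$ possibilities for each matrix entry of $g$.
\end{proof}

In a $p$-power tower, condition (B) follows from the vanishing of $L^2$-Betti numbers. The following lemma is essentially contained in \cite{CE} and \cite{BLLS}.

\begin{lemma}\label{lem:harris}
In the setting of Corollary~\ref{cor:SL}, let $H\subset\Gamma$ be an infinite subgroup with a finite classifying space and with $b_j^{(2)}(H)=0$. Then
\[
\frac{b_j(H\cap\Gamma_i;L)}{[H:H\cap\Gamma_i]}=O\Big(\frac1{\log\nu_i}\Big).
\]
\end{lemma}

\begin{proof}
Let $G$ be the closure of $H$ in $\GL(\cO^n\otimes\Z_p)$. It is a $p$-adic analytic group of dimension $e\ge1$, and its congruence subgroups $G_i$ have index $[H:H\cap\Gamma_i]\asymp p^{ei}$. A theorem of Harris \cite[Theorem 2.1]{BLLS} states that the $G_i$-coinvariants of a finitely generated $\Z_p[[G]]$-module of rank $\rho$ have $\Z_p$-rank $\rho[G:G_i]+O([G:G_i]^{1-1/e})$. Apply it to the cokernels of the differentials in a finite complex computing $H_*(H;\Z_p[[G]]\otimes L)$. This gives
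\[
b_j(H\cap\Gamma_i;L)=\big(\rho_j(L)+O(p^{-i})\big)[G:G_i],
\]
where $\rho_j(L)$ is the rank of the $j$th homology module.

The action of $H$ on $L\otimes\Z_p$ extends to $G$. The map $g\otimes v\mapsto g\otimes g^{-1}v$ identifies this homology module with $H_j(H;\Z_p[[G]])\otimes L$, with the diagonal action of $G$. Hence $\rho_j(L)=\rho_j(\Z)\rk L$. By L\"uck's approximation theorem \cite{Lu}, $\rho_j(\Z)=b_j^{(2)}(H)=0$. Finally, $\log\nu_i=O(i)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SL}]
Torsion-free arithmetic groups have finite classifying spaces \cite{BS}. So $\Gamma$ acts freely and cocompactly on a contractible simplicial complex $Y$. After subdividing, we may assume that distinct vertices in the closed star of any vertex lie in distinct orbits.

Let $\cV$ be the disjoint union of $\cO^n$ and its dual. Attach $2n$ vectors and $2n$ covectors to each vertex of $Y$, equivariantly. We require the following of those attached to the closed star of any one vertex:
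\begin{itemize}
\item any $n$ of the vectors are linearly independent, and so are any $n$ of the covectors;
\item for $k<n$, the matrix of pairings between any $k$ vectors and any $k$ covectors is invertible.
\end{itemize}
These requirements say that finitely many non-zero polynomials do not vanish at the data attached to orbit representatives. They can therefore be met over $\cO$.

Let $\cV(\tau)$ consist of the vectors and covectors attached to the vertices $x$ for which $\tau\cup\{x\}$ is a simplex. Let $\Delta(\tau)$ be the complex of subsets of $\cV(\tau)$ with at most $n-1$ vectors and at most $n-1$ covectors. It is equivariant, and it grows when $\tau$ is replaced by a face.

We check (A). By Lemma~\ref{lem:sep}, a set $S$ that does not separate contains fewer than $n$ vectors and fewer than $n$ covectors of $\cV(\tau)$. So $\Delta(\tau)\setminus S$ is the join of the $(n-2)$-skeleta of two simplices, each with more than $n$ vertices. It is homotopy equivalent to a wedge of $(2n-3)$-spheres, which gives (A) for $q\le2n-4$.

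We check (B). Let $J$ consist of $k$ vectors and $k'$ covectors, with $k+k'\le q+1$. By duality, assume $k\ge k'$. Write $F^n=V_0\oplus V_1$, where $V_0$ is spanned by $k'$ of the vectors and $V_1$ is the common kernel of the covectors. The remaining vectors project to a basis of a subspace $V_2\subset V_1$ of dimension $k-k'<\dim V_1$. The group $\Gamma_J$ is arithmetic in the subgroup of $\SL(V_1)$ fixing $V_2$ pointwise, so it has a finite classifying space. By Lemma~\ref{lem:harris}, it suffices to show that $\Gamma_J$ is infinite and that $b^{(2)}_j(\Gamma_J)=0$ for $j\le q+1-k-k'$.

If $k>k'$, then $\Gamma_J$ has an infinite abelian normal subgroup, namely a lattice in $\Hom(V_1/V_2,V_2)$. So all its $L^2$-Betti numbers vanish \cite{CG}.

If $k=k'$, then $\Gamma_J$ is arithmetic in $\SL_m(F)$ with $m=n-k$. The degrees to be checked satisfy $j\le2m-4$ if $F=\Q$, and $j\le2m-3$ otherwise. In particular $m\ge2$, so $\Gamma_J$ is infinite. For $F=\Q$ and $m=2$ only $j=0$ occurs, and $b_0^{(2)}(\Gamma_J)=0$. In the remaining cases, $\Gamma_J$ is a lattice in $\SL_m(\R)$ with $m\ge3$, or in $\SL_m(\C)$. These groups have positive fundamental rank, so all $L^2$-Betti numbers of their lattices vanish \cite{Bo,Ga}. Theorem~\ref{thm:main} now applies.
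\end{proof}

\section{Growth of torsion for products of hyperbolic spaces}\label{sec:prod}

In the cocompact case, a standard argument with finite propagation speed gives (B) at all levels.

\begin{lemma}\label{lem:betti}
Let $e\ge1$ and $j<re/2$. Let $G$ be the product of $\Spin(e,1)^r$ and a compact Lie group, and let $\varrho$ be a completely reducible finite-dimensional representation of $G$. There is a constant $C$ with the following property. If $H\subset G$ is a torsion-free cocompact lattice and $X=H\backslash(\bH^e)^r$ has injectivity radius at least $T\ge1$, then
\[
\dim H^j(H;\varrho)\le C\vol(X)/T.
\]
\end{lemma}

\begin{proof}
We may assume that $\varrho$ is complex and irreducible, and hence a tensor product over the factors of $G$. Give the associated flat bundle the locally homogeneous metric of Matsushima and Murakami \cite{MM}. Let $\square$ be the Hodge Laplacian on $j$-forms, and let $\mu$ be its spectral measure per unit volume on $(\bH^e)^r$. We claim that
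\begin{equation}\label{eq:dos}
\mu([0,s^2])\le C'(s+s^{C'})\qquad(s\ge0)
\end{equation}
for some $C'\geq 1$.

Consider first one factor $\bH^e$, and forms of degree $j'$. By the Plancherel theorem and Kuga's lemma, the spectrum comes from finitely many discrete series representations and finitely many principal series families; see \cite{Bo} and \cite[\S5]{BV}. On a family with parameter $\lambda\in\R$, the Laplacian acts by $\lambda^2+c$ with $c\ge0$. The Plancherel density is continuous and of polynomial growth. The discrete series contribute positive eigenvalues unless $j'=e/2$ \cite{Bo}. For $e=1$, the same description follows from the Fourier transform. So on one factor the spectral measure always has polynomial growth, and it satisfies \eqref{eq:dos} if $j'\ne e/2$.

On the product, $\mu$ is a finite sum of convolutions of such measures, in degrees $j_1+\dots+j_r=j$. In each term some degree is less than $e/2$. This proves \eqref{eq:dos}.

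Choose an even Schwartz function $\phi\ge0$ with $\phi(0)=1$ and with Fourier transform supported in $[-1,1]$. By finite propagation speed, the kernel of $\phi(T\sqrt\square)$ on the diagonal of $X$ agrees with the kernel on the universal cover. By the Hodge theorem and \eqref{eq:dos},
\[
\dim H^j(H;\varrho)\le\vol(X)\int\phi(T\sqrt\lambda)\,d\mu(\lambda)\le C\vol(X)/T.\qedhere
\]
\end{proof}

We return to the setting of Corollary~\ref{cor:prod}. Call a set of vectors of $V$ \emph{positive} if its Gram matrix is positive definite at the $r$ indefinite places.

\begin{lemma}\label{lem:frames}
There is a contractible simplicial complex $Y$ with a free cocompact $\Gamma$-action, and an equivariant choice of a basis of $V$ contained in $V_\Z$ at each vertex, with the following property. Any $d-1$ of the vectors attached to the closed star of a vertex form a positive set.
\end{lemma}

\begin{proof}
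Let $\eta>0$ be small. Take a maximal $\eta$-separated set in $\Gamma\backslash(\bH^d)^r$, and lift it to $(\bH^d)^r$. Let $Y$ be the nerve of the cover by open balls of radius $\eta$ around these points. The balls are convex, so $Y$ is contractible. Any two vertices in the closed star of a vertex are at distance less than $4\eta$. The vertices within $4\eta$ of a given vertex lie in distinct orbits, and their number is bounded independently of $\eta$.

Fix an indefinite place $\sigma$. A vertex $x$ determines a vector $x_\sigma\in V_\sigma$ of norm $-1$. Reversing the sign of the form on $\R x_\sigma$ gives a Euclidean norm $|\cdot|_x$ on $V_\sigma$. We attach to $x$ a list of $d+1$ unit vectors in $x_\sigma^\perp$, equivariantly and one orbit of vectors at a time. At each step, consider the subspaces spanned by at most $d-2$ vectors already attached to vertices within $4\eta$ of $x$. Their number is bounded, and $x_\sigma^\perp$ has dimension $d$. So the new vector can be chosen at $|\cdot|_x$-distance at least $c$ from all of them, with $c>0$ independent of $\eta$.

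Now take $d-1$ vectors attached to the closed star of a vertex $x$. The norms belonging to the vertices of this star are uniformly comparable. Hence the Gram matrix of these vectors for $|\cdot|_x$ has bounded entries, and its determinant is bounded below independently of $\eta$. Their components along $x_\sigma$ are $O(\eta)$. So their Gram matrix for the quadratic form differs from this one by $O(\eta^2)$, and it is positive definite if $\eta$ is small.

Fix such an $\eta$, and make these choices at all $r$ places. There are finitely many positivity conditions modulo $\Gamma$, they are open, and $V$ is dense in $\prod_\sigma V_\sigma$. We can therefore approximate the lists at orbit representatives by bases of $V$. Multiplying by a positive integer puts these bases in $V_\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Let $q\le d-2$. Take $\cV=V_\Z$, and take $Y$ from Lemma~\ref{lem:frames}. Let $\Delta(\tau)$ be the full simplex on the vectors attached to the vertices $x$ for which $\tau\cup\{x\}$ is a simplex. These vectors span $V$. By Lemma~\ref{lem:sep}, deleting a set that does not separate leaves a non-empty simplex. This proves (A).

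Let $J$ be a simplex of $\Delta(\tau)$ with $|J|\le q+1\le d-1$. Then $J$ is positive. So $J^\perp$ is anisotropic, of signature $(e,1)$ at the $r$ indefinite places, where $e=d-|J|\ge1$. The group $\Gamma_J$ is arithmetic in $\Spin(J^\perp)$. It acts freely and cocompactly on a totally geodesic copy of $(\bH^e)^r$, so it is of type $FP_\infty$. The degrees in (B) satisfy
\[
j\le q+1-|J|\le e-1<re/2 .
\]
If $\gamma\in\Gamma(N)$ is non-trivial, then $\gamma-1$ is a non-zero endomorphism of $V_\Z$ divisible by $N$. So $\gamma$ moves a fixed base point by at least $c\log N$ when $N$ is large, for some $c>0$. Since $\Gamma(N)$ is normal and $\Gamma$ is cocompact, the same holds at every point, with a smaller $c$. Thus $(\Gamma_J\cap\Gamma_i)\backslash(\bH^e)^r$ has injectivity radius at least a constant times $\log N_i$. As $\log\nu_i=O(\log N_i)$, Lemma~\ref{lem:betti} applied to the dual of $L\otimes\C$ gives (B). Theorem~\ref{thm:main} now proves the corollary for $q\le d-2$.

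Finally, $\Gamma_i\backslash(\bH^d)^r$ is a closed oriented manifold of dimension $rd$. By Poincar\'e duality and the universal coefficient theorem, $H_q(\Gamma_i;L)_{\tor}$ is the Pontryagin dual of $H_{rd-1-q}(\Gamma_i;L^*)_{\tor}$, where $L^*=\Hom(L,\Z)$. This gives the degrees $q\ge(r-1)d+1$.
\end{proof}

\end{document}
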